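\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\ph}{\varphi}
\newcommand{\ps}{\psi}
\newcommand{\si}{\sigma}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\Cal}{\mathcal}

\newtheorem*{thm*}{Theorem \thesubsection}
\newtheorem*{lemma*}{Lemma \thesubsection}
\newtheorem*{prop*}{Proposition \thesubsection}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark \thesubsection}

\begin{document}

\title[The Rumin--Seshadri complex and its cohomology]{A short route
to the Rumin--Seshadri complex and its cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A conformally symplectic manifold carries an intrinsic complex of
differential operators, whose cohomology is tied to ordinary and
twisted de Rham cohomology by a long exact sequence. We give a short
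proof of this theorem of Eastwood and \v Cap--Sala\v c. The complex is
the largest subcomplex of a mapping cone in which all first components
are trace--free, and its cohomology is determined by a one--line
identity. The same description shows that the Rumin complex descends
to this complex on quotients of contact manifolds.
\end{abstract}

\maketitle

\section{Introduction}\label{1}

The subject of this note is the main result of the article \cite{CS}
by A.~\v Cap and T.~Sala\v c, stated there as Theorems 3.2 and 3.3. It
attaches a complex of differential operators to every conformally
symplectic manifold and places the cohomology of this complex in a long
exact sequence. For symplectic manifolds, this is the Rumin--Seshadri
complex, see \cite{BEGN,TY}, and \cite{TTY} for the exact sequence. The
proof in \cite{CS} realizes the manifold locally as a quotient of a
contact manifold and pushes down the Rumin complex \cite{Ru}. A
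uniqueness theorem for such realizations is used to glue the pieces,
and a spectral sequence gives the cohomology.

Several other proofs are available. The earlier one by M.~Eastwood
\cite{E} uses one spectral sequence for the construction and a second
one, for sheaf hypercohomology, for the exact sequence. In the
symplectic case, H.~L.~Tanaka and L.-S.~Tseng \cite{TT} compare the
complex to a mapping cone through chain maps in both directions, which
are checked on the Lefschetz decomposition. An abstract version of the
construction is due to D.~Arnold and K.~Hu \cite{AH}. The most
elementary treatment of it that we know is that of S.~Christiansen
\cite[Section 2]{Chr}. He defines the operators in three ranges of
degrees, verifies that they form a complex, and joins two long exact
sequences by four diagram chases in the middle. For the Rumin complex
itself, J.~Case \cite{Case}, following \cite{CD,Ru2}, gives a short
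argument by constructing a homotopy operator and proving that it yields
a projection onto a subcomplex of the de Rham complex.

Our proof runs as follows. In the mapping cone $(C,\partial)$, let $F$
be the subspace of pairs whose first component is trace--free. The
Rumin--Seshadri complex is $F\cap\partial^{-1}F$, which is visibly an
intrinsic complex. Removing the trace of a form shows that
$C=F+\partial F$, and this alone forces $F\cap\partial^{-1}F$ to have
the cohomology of $C$. Thus the cohomology is computed in all degrees
at once, and the second order operator in the middle needs no separate
attention. There is no spectral sequence and no homotopy or projection
identity to verify, and the only comparison map is an inclusion.

What we contribute is this shortcut; the ingredients are known. The
cone occurs in \cite{E,CS,TT}. In the symplectic case our subcomplex is
the image of one of the chain maps of \cite{TT}, and its definition is
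the analog of the one used in \cite{Case}. The general fact that
$F\cap\partial^{-1}F$ and $F+\partial F$ have the same cohomology is
borrowed from the work of S.~Bressan, J.~Li, S.~Ren and J.~Wu on
hypergraphs \cite[Proposition 2.4]{BLRW}. We reprove the case we need.

Section \ref{2} contains the whole proof, including the linear algebra.
From homological algebra it uses only the cohomology sequence of a
short exact sequence of complexes. In Section \ref{3} we deduce the
results on quotients of contact manifolds, Corollary 2.3 and Theorem
2.4 of \cite{CS}. This also shows that our operators are the ones
constructed there.

\section{A subcomplex of the mapping cone}\label{2}

We first fix notation and prove the few facts on traces that we need.

\subsection{Cs--structures and trace--free forms}\label{2.1}
Let $M$ be a manifold of dimension $2n\geq 4$. As in \cite{CS}, a
\textit{conformally symplectic structure}, or \textit{cs--structure},
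is a line subbundle $\ell\subset\La^2T^*M$ which is locally spanned by
symplectic forms. The inclusion of $\ell$ is a form
$\mathbf{\Om}\in\Om^2(M,\ell^*)$, and the wedge product with it is the
tensorial map
$$
L:\Om^k(M,\ell)\to\Om^{k+2}(M),\qquad L(\be\otimes\om)=\om\wedge\be .
$$
A form is \textit{trace--free} if its contraction with the bivector
$\om^{-1}$ vanishes for all non--zero $\om\in\ell$. Let
$P^k\subset\Om^k(M)$ be the space of trace--free $k$--forms. The
following lemma and its proof are classical, compare
\cite[Section 1.2]{Huy}.

\begin{lemma*}
(1) $\Om^k(M)=P^k\oplus L\,\Om^{k-2}(M,\ell)$ for all $k$, and this
splitting is tensorial.

(2) $L$ is injective on $\La^kT^*M\otimes\ell$ for $k<n$, and $P^k=0$
for $k>n$. An $n$--form is trace--free if and only if its wedge product
with $\mathbf{\Om}$ vanishes.
\end{lemma*}
\begin{proof}
At a point, trivialize $\ell$ by $\om=\sum_{i=1}^n e^i\wedge f^i$, and
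declare the monomials in the basis $\{e^i,f^i\}$ to be orthonormal.
Then $L=\sum L_i$, where $L_i$ is the wedge product with
$e^i\wedge f^i$. The adjoint $L^*$ is a non--zero multiple of the
contraction with $\om^{-1}$. So the trace--free forms are the
orthogonal complement of the image of $L$. Since the rank of $L$ does
not depend on the point, (1) follows.

For $i\neq j$, the maps $L_i^*$ and $L_j$ commute. The commutator
$[L_i^*,L_i]$ multiplies a monomial by $1$, $0$ or $-1$ according to
whether it contains none, one or both of $e^i$ and $f^i$. Summing over
$i$, we get
$$
|L\ph|^2-|L^*\ph|^2=(n-k)|\ph|^2
$$
for every $k$--form $\ph$, which gives all three claims in (2).
\end{proof}

We write $\ph_0$ for the trace--free part of $\ph$. To match the
notation of \cite{CS}, put $\Om^k_0(M):=P^k$ for $k\leq n$ and
$\Om^k_0(M,\ell):=\ker(L)\subset\Om^k(M,\ell)$ for $k\geq n$.

If $\om$ and $h\om$ are local symplectic forms spanning $\ell$, then
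$\om\wedge dh=0$, so $dh=0$ by the lemma. Hence $\ell$ has a unique
flat connection $\nabla$ for which these forms are parallel. For such
$\om$ we have $d^\nabla(\be\otimes\om)=d\be\otimes\om$, and therefore
\begin{equation}\label{chain}
d\circ L=L\circ d^\nabla .
\end{equation}
Likewise, $d\om=0$ says that $\mathbf{\Om}$ is closed for the dual
connection. We denote the twisted de Rham cohomologies by $H^*(M,\ell)$
and $H^*(M,\ell^*)$.

The assumption $n\geq 2$ serves only to determine $\nabla$. If $\ell$
is spanned by a given symplectic form $\om$, we may put $\nabla\om=0$
and allow $n=1$ throughout.

\subsection{The intrinsic complex}\label{2.2}
The mapping cone of $L$ is given by
$$
C^k:=\Om^k(M)\oplus\Om^{k-1}(M,\ell),\qquad
\partial(\ph,\ps):=(d\ph+L\ps,\,-d^\nabla\ps),
$$
and $\partial^2=0$ by \eqref{chain}. We define
$$
F^k:=P^k\oplus\Om^{k-1}(M,\ell),\qquad
R^k:=\{x\in F^k:\partial x\in F^{k+1}\}.
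$$
Since $\partial^2=0$, the spaces $R^k$ form a subcomplex of $C^*$.

\begin{thm*}
Let $(M,\ell)$ be a cs--manifold of dimension $2n$. Put
$\Cal H^k:=\Om^k_0(M)$ for $0\leq k\leq n$ and
$\Cal H^k:=\Om^{k-1}_0(M,\ell)$ for $n<k\leq 2n+1$. Taking the first
component for $k\leq n$ and the second for $k>n$ identifies
$(R^*,\partial)$ with a complex $(\Cal H^*,D)$ of differential
operators, which is intrinsic to the cs--structure. The operators
$D_k:\Cal H^k\to\Cal H^{k+1}$ are
$$
D_k\ph=(d\ph)_0\ \ (k<n),\qquad D_n\ph=d^\nabla L^{-1}d\ph,\qquad
D_k\ps=-d^\nabla\ps\ \ (n<k\leq 2n).
$$
The order of $D_n$ is two, and that of every other $D_k$ is one.
\end{thm*}
\begin{proof}
Let $k\leq n$ and $\ph\in P^k$. By Lemma \ref{2.1}, there is exactly
one $\ps\in\Om^{k-1}(M,\ell)$ for which $d\ph+L\ps$ is trace--free, so
$R^k\cong\Cal H^k$. For this $\ps$ we have $d\ph+L\ps=(d\ph)_0$. If
$k=n$, this vanishes, so $\ps=-L^{-1}d\ph$. For $k>n$ we have
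$P^k=P^{k+1}=0$, so $R^k=\{(0,\ps):L\ps=0\}\cong\Cal H^k$. The formulae
for $D_k$ are now read off from the definition of $\partial$. No data
other than $\ell$ have been used, so the complex is intrinsic.

The formulae bound the orders from above. To see that the bounds are
attained, we evaluate the symbols in the basis used for Lemma
\ref{2.1}. For $k<n$, the symbol at $e^1$ maps
$e^2\wedge\dots\wedge e^{k+1}$ to $e^1\wedge\dots\wedge e^{k+1}$. For
$k=n$, put $\eta=e^2\wedge\dots\wedge e^n$. Since
$e^1\wedge f^1\wedge\eta=\om\wedge\eta$, the second order symbol at
$e^1$ maps $f^1\wedge\eta$ to $e^1\wedge\eta$. For $k>n$, the symbol at
$f^1$ is non--zero on
$e^1\wedge\dots\wedge e^n\wedge f^2\wedge\dots\wedge f^{k-n}$.
\end{proof}

\subsection{Cohomology of the complex}\label{2.3}
We call $(\Cal H^*,D)$ the \textit{Rumin--Seshadri complex} of
$(M,\ell)$. Its cohomology can be found without the formulae for $D$.

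\begin{thm*}
For every cs--manifold $(M,\ell)$, the inclusion $R^*\to C^*$ induces
an isomorphism in cohomology. There is a long exact sequence
$$
\dots\to H^k(M)\to H^k(\Cal H^*,D)\to H^{k-1}(M,\ell)\to
H^{k+1}(M)\to\dots
$$
whose connecting map $H^{k-1}(M,\ell)\to H^{k+1}(M)$ is the wedge
product with the class $[\mathbf{\Om}]\in H^2(M,\ell^*)$.
\end{thm*}
\begin{proof}
Given $x=(\ph,\ps)\in C^k$, write $\ph=\ph_0+L\be$. Then
\begin{equation}\label{key}
y:=x-\partial(0,\be)=(\ph_0,\ \ps+d^\nabla\be)\in F^k .
\end{equation}
Since $\partial y=\partial x$, we have $y\in R^k$ whenever
$\partial x\in F^{k+1}$. Taking $\partial x=0$, we see that every
cocycle of $C^*$ is cohomologous to one in $R^*$. Taking
$\partial x\in R^{k+1}$, we see that an element of $R^*$ with a
primitive in $C^*$ has a primitive in $R^*$. This proves the first
claim.

The required sequence is therefore the cohomology sequence of
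$$
0\to(\Om^*(M),d)\to(C^*,\partial)\to(\Om^{*-1}(M,\ell),-d^\nabla)\to 0.
$$
If $d^\nabla\ps=0$, then $\partial(0,\ps)=(\mathbf{\Om}\wedge\ps,0)$,
which identifies the connecting map.
\end{proof}

\begin{remark*}
The other two maps in the sequence are explicit as well. By
\eqref{key}, the class of a closed $k$--form $\ph=\ph_0+L\be$ is sent
to $[\ph_0]$ for $k\leq n$ and to $[d^\nabla\be]$ for $k>n$. The class
of a cocycle $(\ph,\ps)\in R^k$ is sent to $[\ps]$.
\end{remark*}

\section{Quotients of contact manifolds}\label{3}

The main theorem is now proved. It remains to relate $R^*$ to the Rumin
complex, which amounts to viewing the cone as a complex of invariant
forms.

\subsection{Invariant forms}\label{3.1}
Let $(M_\#,H)$ be a contact manifold of dimension $2n+1\geq 3$, and let
$\xi$ be a vector field which is everywhere transverse to $H$ and whose
flow preserves $H$. A \textit{quotient} by $\xi$ is a surjective
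submersion $q:M_\#\to M$ with connected fibers and
$\ker(Tq)=\mathbb R\xi$. We call a section \textit{invariant} if it is
annihilated by the Lie derivative $\Cal L_\xi$.

Recall that $q^*$ is a bijection from $\Om^*(M)$ onto the invariant
forms which are annihilated by $i_\xi$. Locally this is seen in
coordinates with $\xi=\partial/\partial t$, and the resulting local
forms on $M$ agree because the fibers are connected. Let $\al$ be the
one--form with $\ker(\al)=H$ and $\al(\xi)=1$.

\begin{prop*}
There is a unique symplectic form $\om$ on $M$ with $q^*\om=d\al$. For
$\ell:=\mathbb R\om$, the map
$$
j(\ph,\ps\otimes\om):=q^*\ph+\al\wedge q^*\ps
$$
is an isomorphism from $(C^*,\partial)$ onto the complex of invariant
forms on $M_\#$.
\end{prop*}
\begin{proof}
The flow of $\xi$ preserves $H$ and $\xi$, hence also $\al$ and $d\al$.
Moreover $i_\xi d\al=\Cal L_\xi\al=0$, so $d\al=q^*\om$ for a unique
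form $\om$, which is closed. It is non--degenerate, because $Tq$
identifies each fiber of $(H,d\al)$ with a fiber of $(TM,\om)$.

Every form $\ga$ on $M_\#$ is uniquely $\ga_1+\al\wedge\ga_2$ with
$i_\xi\ga_1=i_\xi\ga_2=0$, namely with $\ga_2=i_\xi\ga$. It is
invariant if and only if $\ga_1$ and $\ga_2$ are. So $j$ is a bijection
onto the invariant forms. It is a chain map, since
$$
d(q^*\ph+\al\wedge q^*\ps)=q^*(d\ph+\om\wedge\ps)-\al\wedge q^*d\ps .
$$
\end{proof}

\subsection{The descended complex and its cohomology}\label{3.2}
We recall the definition of the Rumin complex $(\Cal E^*,D_\#)$, see
\cite{Ru,BEGN}. For $k\leq n$, the space $\Cal E^k$ consists of the
sections of $\La^kH^*$ which are trace--free with respect to $d\al$.
For $k>n$, it consists of the $k$--forms $\ga$ with $\ga|_H=0$ and
$d\ga|_H=0$, and in these degrees $D_\#=d$. For $k\leq n$, extend
$\si\in\Cal E^k$ to a $k$--form $\ga$. If $k<n$, then $D_\#\si$ is the
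trace--free part of $d\ga|_H$. If $k=n$, one takes the unique extension
with $d\ga|_H=0$ and puts $D_\#\si=d\ga$.

These rules make sense by the linear algebra of Lemma \ref{2.1}. Indeed,
the freedom in $\ga$ is to add a form $\al\wedge\tau$, and this adds
$(d\al\wedge\tau)|_H$ to $d\ga|_H$.

\begin{thm*}
Let $q:M_\#\to M$ be a quotient as in \ref{3.1}. Then the invariant
sections form a subcomplex of the Rumin complex. It is isomorphic to
the Rumin--Seshadri complex of $(M,\mathbb R\om)$ and computes the
cohomology of the invariant forms on $M_\#$. For every open subset
$U\subset M$ there is a long exact sequence
$$
\dots\to H^k(U)\to H^k(\Cal H^*|_U,D)\to H^{k-1}(U)
\xrightarrow{[\om]\wedge}H^{k+1}(U)\to\dots
$$
If $U$ is contractible, then $H^k(\Cal H^*|_U,D)$ is $\mathbb R$ for
$k=0,1$ and zero otherwise. If $M$ is connected and $\om$ is not exact,
then $H^k(\Cal H^*,D)\cong H^k(M)$ for $k=0,1$.
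\end{thm*}
\begin{proof}
For $x\in R^k$, put $\hat x:=j(x)|_H$ if $k\leq n$ and $\hat x:=j(x)$
if $k>n$. We claim that this is a bijection onto the invariant elements
of $\Cal E^k$. Note that for any $x\in C^k$ with first component $\ph$
we have $j(x)|_H=q^*\ph|_H$, and that this is trace--free, respectively
zero, exactly when $\ph$ is. For $k>n$, the claim thus follows from
Proposition \ref{3.1}. For $k\leq n$, an invariant element of
$\Cal E^k$ has a unique extension annihilated by $i_\xi$, which is
again invariant. So the invariant elements are the $q^*\ph|_H$ with
$\ph\in P^k$, and $R^k\cong P^k$ by Theorem \ref{2.2}.

For $x\in R^k$, the form $dj(x)=j(\partial x)$ has trace--free
restriction to $H$, and this restriction is zero for $k\geq n$. Using
$\ga=j(x)$ in the definition of $D_\#$, we get
$D_\#\hat x=\widehat{\partial x}$ in every degree. This gives the
isomorphism of complexes.

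The statement on invariant forms and the exact sequence now follow from
Theorem \ref{2.3}, applied to $M$ and to $U$, with $\ell$ trivialized
by $\om$. The last two claims are read off from the sequence. For the
second one, observe that $H^0(M)\to H^2(M)$ is injective under the
stated assumptions.
\end{proof}

On a general cs--manifold, the operators of \cite[Theorem 3.2]{CS} are
defined by descending the Rumin complex along local quotients, via the
maps $\ph\mapsto q^*\ph|_H$ and
$\ps\otimes\om\mapsto\al\wedge q^*\ps$. These are the identifications
used in the proof above, so those operators are exactly the $D_k$ of
Theorem \ref{2.2}.

\begin{thebibliography}{99}

\bibitem{AH} D.~N.~Arnold and K.~Hu, \emph{Complexes from complexes},
Found. Comput. Math. \textbf{21} (2021), 1739--1774.

\bibitem{BLRW} S.~Bressan, J.~Li, S.~Ren, and J.~Wu, \emph{The embedded
homology of hypergraphs and applications}, Asian J. Math. \textbf{23}
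(2019), 479--500; arXiv:1610.00890.

\bibitem{BEGN} R.~L.~Bryant, M.~G.~Eastwood, A.~R.~Gover, and
K.~Neusser, \emph{Some differential complexes within and beyond
parabolic geometry}, Adv. Stud. Pure Math. \textbf{82} (2019), 13--40.

\bibitem{CD} D.~M.~J.~Calderbank and T.~Diemer, \emph{Differential
invariants and curved Bernstein--Gelfand--Gelfand sequences}, J. Reine
Angew. Math. \textbf{537} (2001), 67--103.

\bibitem{CS} A.~\v Cap and T.~Sala\v c, \emph{Pushing down the Rumin
complex to conformally symplectic quotients}, Differential Geom. Appl.
\textbf{35} (2014), suppl., 255--265; arXiv:1312.2712.

\bibitem{Case} J.~S.~Case, \emph{A simple construction of the Rumin
algebra}, C. R. Math. \textbf{361} (2023), 1375--1382.

\bibitem{Chr} S.~H.~Christiansen, \emph{A note on short and long exact
sequences in the BGG construction of complexes from complexes},
preprint (2026), arXiv:2605.15933.

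\bibitem{E} M.~Eastwood, \emph{Extensions of the coeffective complex},
Illinois J. Math. \textbf{57} (2013), 373--381; arXiv:1203.6714.

\bibitem{Huy} D.~Huybrechts, \emph{Complex geometry: an introduction},
Springer, 2005.

\bibitem{Ru} M.~Rumin, \emph{Formes diff\'erentielles sur les
vari\'et\'es de contact}, J. Differential Geom. \textbf{39} (1994),
281--330.

\bibitem{Ru2} M.~Rumin, \emph{An introduction to spectral and
differential geometry in Carnot--Carath\'eodory spaces}, Rend. Circ.
Mat. Palermo (2) Suppl. \textbf{75} (2005), 139--196.

\bibitem{TT} H.~L.~Tanaka and L.-S.~Tseng, \emph{Odd sphere bundles,
symplectic manifolds, and their intersection theory}, Camb. J. Math.
\textbf{6} (2018), 213--266.

\bibitem{TTY} C.-J.~Tsai, L.-S.~Tseng, and S.-T.~Yau, \emph{Cohomology
and Hodge theory on symplectic manifolds: III}, J. Differential Geom.
\textbf{103} (2016), 83--143.

\bibitem{TY} L.-S.~Tseng and S.-T.~Yau, \emph{Cohomology and Hodge
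theory on symplectic manifolds: II}, J. Differential Geom. \textbf{91}
(2012), 417--443.

\end{thebibliography}

\end{document}
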